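\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Continuous convex symmetrization]{Continuous convex symmetrization for arbitrary Wulff shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\R^N$ be a bounded open convex set containing the origin, and let $H$ be the support function of $-K$. No smoothness, strict convexity or symmetry is assumed. We construct a semigroup of rearrangements which deforms every set of finite measure continuously into a dilate of $K$, and every nonnegative function into its convex symmetrization. Along it, the anisotropic perimeter and all the anisotropic Dirichlet integrals
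\[
\int_{\R^N}\Phi(H(\nabla u))\dd x,\qquad \Phi\ \text{convex},
\]
are nonincreasing. This solves the anisotropic form of the problem of P\'olya and Szeg\H{o} on continuous symmetrization, whose classical solutions depend on reflections. The semigroup is superadditive under Minkowski addition, and it converges exponentially fast on bounded sets. We obtain it by iterating the Hopf--Lax formula on anisotropic torsion functions, without any regularity theory for the moving boundary.
\end{abstract}
\maketitle
{\small {\bf Keywords:} Continuous symmetrization; convex symmetrization; Wulff shape; Finsler Laplacian; P\'olya--Szeg\H{o} inequality; Hopf--Lax formula.}

\section{Introduction}

\subsection{Background and setting of the problem}
Let $N\geq2$. By a \emph{body} we mean a bounded open convex set containing the origin. For a body $M$ we put
\[
H_M(\xi):=\sup_{x\in M}\langle-\xi,x\rangle,\qquad P_M(E):=\int_{\partial^*E}H_M(-\nu)\dd\mathcal H^{N-1},
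\]
where $E$ has finite perimeter and $\nu$ is its outer normal. Every convex, positively $1$-homogeneous function which is positive off the origin equals $H_M$ for some body $M$.

We fix a body $K\subset\R^N$, the \emph{Wulff shape}, and write
\[
H:=H_K,\qquad \|x\|:=\inf\{r>0\mid x\in rK\}.
\]
The gauge $\|\cdot\|$ need not be even. One has
\begin{equation}\label{dual}
\langle-\xi,x\rangle\leq H(\xi)\|x\|,\qquad H(-\nabla\|x\|)=1\ \text{ a.e.},\qquad
\sup_{z}\Big(\langle-\xi,z\rangle-\frac{\|z\|^2}{4}\Big)=H(\xi)^2 .
\end{equation}

For a set $E$ of finite measure, let $E^*$ be the dilate $rK$ with $|rK|=|E|$. The \emph{convex symmetrization} $u^*$ of a function $u\geq0$ is defined by $\{u^*>c\}=\{u>c\}^*$ for $c>0$. It was introduced by Alvino, Ferone, Trombetti and Lions \cite{AFTL}, and extended to non-even gauges and to partial symmetrizations by Van Schaftingen \cite{VS}. Its basic property is the inequality
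\begin{equation}\label{PS}
\int_{\R^N}\Phi(H(\nabla u^*))\dd x\leq\int_{\R^N}\Phi(H(\nabla u))\dd x .
\end{equation}
Here and below, $\Phi:[0,\infty)\to[0,\infty)$ is any convex function with $\Phi(0)=0$. We are concerned with the following question.

\medskip
\noindent\emph{Can $u$ be joined to $u^*$ by a continuous family of rearrangements along which the integrals in \eqref{PS} never increase?}
\medskip

For Steiner symmetrization, this question was raised by P\'olya and Szeg\H{o} in 1951 \cite[Note B]{PSz}. Continuous symmetrizations were constructed by McNabb \cite{Mc}, Brock \cite{Br1,Br2} and Solynin \cite{So}. They have become standard tools for proving symmetry of critical points \cite{Br2} and for studying shape functionals \cite{BP}. All of these constructions move a set towards symmetry in a hyperplane, and they lower the energy because the energy is invariant under the reflection in that hyperplane. A general $K$ has no such symmetry. Even when $K$ has finitely many, as the cube does, they do not single out $K$ among the shapes sharing them.

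The obvious substitute is to pass to the parallel sets $E+tK$ and rescale them to the volume of $E$. This fails for two reasons. The scaling factor depends on $E$, so inclusions are lost and the procedure cannot be applied to the level sets of a function. Moreover, monotonicity of the perimeter would amount to concavity of $t\mapsto|E+tK|^{1/N}$, which is false in general \cite{FM}. To our knowledge, the question has been open whenever $K$ is not an ellipsoid.

The closest result that we know is infinitesimal. For uniformly convex $C^2$ norms, Li \cite{Li} recently used the anisotropic torsion functions of smooth level sets to form a volume preserving first variation. He deduced Wulff symmetry for a doubly critical equation. The corresponding vector field in the Euclidean plane goes back to G\'omez-Serrano, Park, Shi and Yao \cite{GPSY}. To integrate such a variation in time, one has to deal with a nonlinear free boundary problem in which boundaries collide, and whose velocity is not even defined when $H$ is not differentiable.

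\subsection{Main results}
We answer the question affirmatively for every $K$. Let $\OO$ be the class of bounded open subsets of $\R^N$.

\begin{thm}\label{T1}
For every body $K$ there are maps $S_t:\OO\to\OO$, $t\geq0$, with the following properties for all nonempty $E,F\in\OO$.

\noindent{\rm(i)} $S_0E=E$, $S_{t+s}E=S_tS_sE$ and $|S_tE|=|E|$. If $E\subset F$, then $S_tE\subset S_tF$.

\noindent{\rm(ii)} $S_t(x+rE)=e^{-t}x+rS_tE$ for $x\in\R^N$ and $r>0$, and $S_tK=K$.

\noindent{\rm(iii)} $S_tE+S_tF\subset S_t(E+F)$. In particular, $S_t$ maps bodies to bodies.

\noindent{\rm(iv)} The map $t\mapsto S_tE$ is continuous in measure. If $E^*=rK$, then
\begin{equation}\label{rate}
|S_tE\,\triangle\,E^*|^2\leq\frac{4N|E|}{r^2}\,e^{-t}\int_E\|x\|^2\dd x .
\end{equation}
For each $\theta\in(0,1)$, we have $\theta E^*\subset S_tE$ for all large $t$.
\end{thm}

By (i), $S_t$ is a contraction for the distance $|E\triangle F|$. It therefore extends to all sets of finite measure, modulo null sets. For $0\leq u\in L^q(\R^N)$ we define $u_t$ by
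\[
\{u_t>c\}=S_t\{u>c\}\quad(c>0),\qquad u_\infty:=u^* .
\]

\begin{thm}\label{T2}
Let $1\leq q<\infty$, let $M$ be a body and let $M_t:=S_tM$.

\noindent{\rm(i)} The maps $u\mapsto u_t$ form a semigroup of contractions of the nonnegative functions in $L^q(\R^N)$. Each path $t\mapsto u_t$ is continuous from $[0,\infty]$ to $L^q(\R^N)$.

\noindent{\rm(ii)} If $0\leq u\in W^{1,q}(\R^N)$, then $u_t\in W^{1,q}(\R^N)$, and
\[
t\longmapsto\int_{\R^N}\Phi(H_{M_t}(\nabla u_t))\dd x
\]
is nonincreasing on $[0,\infty)$ for every $\Phi$.

\noindent{\rm(iii)} If $E$ has finite measure and finite perimeter, then $t\mapsto P_{M_t}(S_tE)$ is nonincreasing.

In particular, taking $M=K$, the quantities $\int\Phi(H(\nabla u_t))\dd x$ and $P_K(S_tE)$ are nonincreasing.
\end{thm}

For $1\leq q,\ell<\infty$ and $E\in\OO$, let $\lambda_{q,\ell}(E)$ be the infimum of $\|H(\nabla u)\|_{L^q}^q/\|u\|_{L^\ell}^q$ over the nonzero Lipschitz functions $u\geq0$ which vanish outside $E$. This covers the first eigenvalue and the reciprocal torsional rigidity of the Finsler $q$-Laplacian.

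\begin{cor}\label{C1}
Let $E,F\in\OO$ be nonempty.

\noindent{\rm(i)} $|S_tE+S_tF|$ is nonincreasing in $t$. In particular, so is $|S_tE+rK|$ for each $r>0$.

\noindent{\rm(ii)} $\lambda_{q,\ell}(S_tE)$ is nonincreasing and tends to $\lambda_{q,\ell}(E^*)$.

\noindent{\rm(iii)} Every nonempty class $\{G\mid |G|=m,\ P_K(G)\leq c\}$ is contractible in the metric $|G\triangle G'|$.
\end{cor}

We also get a continuous version of the partial anisotropic symmetrization of \cite{VS}.

\begin{cor}\label{C2}
Let $S_t$ and $*$ act on subsets of $\R^N\times\R^k$ by acting on each slice $E_y=\{x\mid(x,y)\in E\}$. Then Theorem \ref{T2} holds in $\R^{N+k}$, for every body $M\subset\R^{N+k}$.
\end{cor}

\begin{rem}
One flow serves all $\Phi$ and all exponents, and $K$ may be a polytope. For $M\neq K$, the integrand in Theorem \ref{T2} is deformed together with the function. This is a monotone version of the Klimov type inequalities in \cite{VS}.
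\end{rem}

\begin{rem}
The continuity that we assert is in measure and in $L^q$. As for continuous Steiner symmetrization \cite{BP}, we do not assert that the energies are continuous in $t$. We also assert no inequality of Riesz--Sobolev type, since these fail in general for convex symmetrization itself \cite{VS}.
\end{rem}

Let us describe the ingredients of the proof and their origins. For smooth $H$, let $p_E$ solve
\[
-\operatorname{div}\big(H(\nabla p)\nabla H(\nabla p)\big)=N\ \text{ in }E,\qquad p=0\ \text{ on }\partial E .
\]
Formally, $\partial(S_tE)$ moves with outer normal velocity $H(\nabla p_{S_tE})H(-\nu)-\langle x,\nu\rangle$. This is the variation used in \cite{Li}. For the Euclidean norm it is the Hele-Shaw flow of congested crowds and, after rescaling, of tumor growth \cite{AKY,PQV}. In that setting the pressure satisfies Hopf--Lax type lower bounds \cite{CJK,CKM}.

We never use this law of motion. Instead, we take the Hopf--Lax bound as the definition. One step of length $s$ replaces $E$ by
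\begin{equation}\label{step}
T_sE:=\bigcup_{y\in E}\big(y+\sqrt{4s\,p_E(y)}\,K\big).
\end{equation}
This step is superadditive because $\sqrt{p_E}$ satisfies a Brunn--Minkowski inequality (Section 3). Subdividing a step enlarges the result, so the flow can be defined as an increasing union (Section 4).

The main point is that the volume of this union is exactly $e^{Nt}|E|$. Both bounds come from the flux of the torsion function through its low level sets. The Hopf--Lax transform of $p_E$ is a subsolution, which gives the upper bound. The torsion function of the limit set is a solution, which gives the lower bound. Convergence to $E^*$ then follows by combining a second moment inequality with the anisotropic isoperimetric inequality, in its Saint-Venant form (Section 5).

Section 2 collects the facts that we need on torsion functions and on the Hopf--Lax formula. The main results are proved in Section 6. Appendix \ref{app} gives the passage from set inclusions to gradient inequalities.

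Throughout, functions in $H^1_0(E)$ are extended by zero, and $\vee$, $\wedge$ denote maximum and minimum.

\section{Preliminaries}

For $v\in H^1(\R^N)$ with bounded support, put
\[
J(v):=\int_{\R^N}\Big(\frac12H(\nabla v)^2-Nv\Big)\dd x .
\]
This functional is convex and satisfies
\begin{equation}\label{lattice}
J(v\vee w)+J(v\wedge w)=J(v)+J(w).
\end{equation}

\begin{lem}\label{L:tor}
For $E\in\OO$, the functional $J$ has a unique minimizer $p_E$ in $H^1_0(E)$, called the torsion function of $E$. Moreover,
\begin{equation}\label{energy}
\int H(\nabla p_E)^2\dd x=N\int p_E\dd x=-2J(p_E),
\end{equation}
\[
p_{x+rE}(x+ry)=r^2p_E(y),\qquad p_{rK}(x)=\tfrac12(r^2-\|x\|^2)_+ ,
\]
and $0\leq p_E\leq p_F$ whenever $E\subset F$. In particular, $p_E$ is bounded and is positive in $E$.
\end{lem}

\begin{proof}
Minimizers exist by the direct method. They are nonnegative, because $J(v_+)<J(v)$ unless $v\geq0$. Comparing a minimizer with its positive multiples gives \eqref{energy}, so all minimizers have the same integral. If $v$ and $w$ are minimizers, then so is $v\vee w$ by \eqref{lattice}. Hence $v=w$. The scaling law follows from uniqueness.

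If $E\subset F$, then $J(p_E\wedge p_F)\geq J(p_E)$. By \eqref{lattice}, $J(p_E\vee p_F)\leq J(p_F)$, and so $p_E\leq p_F$.

Finally, for $v\in H^1_0(rK)$, \eqref{dual} gives $\frac12H(\nabla v)^2\geq-\langle x,\nabla v\rangle-\frac12\|x\|^2$. Integrating by parts, we get $J(v)\geq-\frac12\int_{rK}\|x\|^2\dd x$, with equality for $v=\frac12(r^2-\|x\|^2)_+$.
\end{proof}

We call $K$ \emph{regular} if $\partial K$ is $C^\infty$ with positive curvature. In that case $H^2/2$ is smooth off the origin, and its Hessian $A(\xi)$ is positive definite and positively $0$-homogeneous. Every body is a Hausdorff limit of regular ones \cite[Section 3.4]{Sch}. We use the following standard regularity results.

\begin{lem}\label{L:reg}
{\rm(i) \cite[Chapter 7]{G}} The function $p_E$ is locally H\"older continuous in $E$. The estimates depend only on $N$, the diameter of $E$, the distance to $\partial E$, and the minimum and maximum of $H$ on $\mathbb S^{N-1}$. If $\partial E$ is smooth, then $p_E$ is continuous on $\R^N$.

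\noindent{\rm(ii) \cite{To}} If $K$ is regular, then $p_E\in C^{1,\alpha}_{loc}(E)$ for some $\alpha>0$, and $p_E$ is a weak solution of $-\operatorname{div}(H(\nabla p)\nabla H(\nabla p))=N$ in $E$. Consequently, by Schauder theory, $p_E$ is smooth in $\{\nabla p_E\neq0\}$, where
\begin{equation}\label{nondiv}
\operatorname{tr}\big(A(\nabla p_E)D^2p_E\big)=-N .
\end{equation}
\end{lem}

We always use the representative of $p_E$ which is continuous in $E$ and zero outside $E$.

\begin{lem}\label{L:stab}
If $E_j\uparrow E$ in $\OO$, then $p_{E_j}\uparrow p_E$ pointwise. If $K_j\to K$ in the Hausdorff distance, then the torsion functions of $E$ relative to $K_j$ converge pointwise to $p_E$.
\end{lem}

\begin{proof}
In both cases the functions are bounded in $H^1_0(E)$. By lower semicontinuity, any weak limit $v$ satisfies $J(v)\leq J(\varphi)$ for all $\varphi\in C_c^\infty(E)$. In the second case we use here that $H_{K_j}/H\to1$ uniformly. Thus $v=p_E$. The convergence is locally uniform in $E$ by Lemma \ref{L:reg}(i).
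\end{proof}

For a bounded function $v\geq0$ with bounded support and $s>0$, the Hopf--Lax transform is
\[
Q_sv(x):=\sup_{y\in\R^N}\Big(v(y)-\frac{\|x-y\|^2}{4s}\Big)\geq v(x).
\]

\begin{lem}\label{L:HL}
The function $(s,x)\mapsto Q_sv(x)$ is locally Lipschitz on $(0,\infty)\times\R^N$. Moreover,
\[
Q_{s+s'}v=Q_{s'}Q_sv,\qquad\qquad \partial_sQ_sv=H(\nabla Q_sv)^2\quad\text{a.e.}
\]
\end{lem}

\begin{proof}
The function $Q_sv$ is the supremum of $0$ and of a locally equi-Lipschitz family indexed by $y\in\{v>0\}$. The semigroup law follows from
\[
\min_{z}\Big(\frac{\|z\|^2}{s}+\frac{\|x-z\|^2}{s'}\Big)=\frac{\|x\|^2}{s+s'} .
\]
It gives $Q_{s+h}v(x)=\sup_z\big(Q_sv(x-hz)-h\|z\|^2/4\big)$. Since $Q_sv$ is Lipschitz, only $z$ in a bounded set independent of $h$ matter. At a point of differentiability, the equation now follows from \eqref{dual}.
\end{proof}

Since $H$ may not be differentiable, we treat subsolutions variationally. Let $\mathcal S$ be the class of $v\in H^1(\R^N)$ with $v\geq0$ and bounded support such that
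\[
J(v)\leq J(w)\quad\text{for all }w\in H^1(\R^N)\text{ with }0\leq w\leq v .
\]
Clearly $p_E\in\mathcal S$.

\begin{lem}\label{L:sub}
{\rm(i)} If $v\in\mathcal S\cap H^1_0(G)$ with $G\in\OO$, then $v\leq p_G$.

\noindent{\rm(ii)} If $v\in\mathcal S$ and $\varepsilon>0$, then $\int_{\{v<\varepsilon\}}H(\nabla v)^2\dd x\leq N\int(v\wedge\varepsilon)\dd x$.

\noindent{\rm(iii)} $Q_sp_E\in\mathcal S$ for all $E\in\OO$ and $s>0$.
\end{lem}

\begin{proof}
By \eqref{lattice}, the condition defining $\mathcal S$ is equivalent to
\begin{equation}\label{sub2}
J(w\vee v)\leq J(w)\quad\text{for all }w\in H^1(\R^N)\text{ with }w\geq0\text{ and bounded support}.
\end{equation}
Taking $w=p_G$ and using uniqueness gives (i). For (ii), compare $v$ with $v-\sigma(v\wedge\varepsilon)$ and let $\sigma\to0^+$.

For (iii), we check that $\mathcal S$ is closed under four operations. It is closed under translations. It is closed under finite maxima, by \eqref{sub2}.

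It is closed under $v\mapsto(v-c)_+$ for $c\geq0$. Indeed, if $0\leq w\leq(v-c)_+$, then $w+v\wedge c\leq v$ and $J(w+v\wedge c)=J(w)+J(v\wedge c)$, with the same splitting for $w=(v-c)_+$.

It is closed under limits of increasing sequences $v_j$ which are uniformly bounded and supported in a fixed ball. Indeed, $J(v_j)\leq J(0)=0$ bounds $v_j$ in $H^1$, and \eqref{sub2} passes to the limit by lower semicontinuity.

Since $p_E$ is continuous in $E$,
\[
Q_sp_E=\sup_{z\in\mathbb Q^N}\Big(p_E(\cdot-z)-\frac{\|z\|^2}{4s}\Big)_+ ,
\]
and (iii) follows.
\end{proof}

\section{A Brunn--Minkowski inequality for anisotropic torsion functions}

Put $w_E:=\sqrt{2p_E}$. Inequalities of the following type are due to Borell \cite{Bo} for the Laplacian; see also Salani \cite{Sa}, and Wang and Xia \cite{WX} for the Finsler Laplacian on convex sets. We need arbitrary open sets and arbitrary $K$, so we give a proof. It follows the concavity maximum principle of Korevaar \cite{Ko}. Critical points are handled by a translation argument familiar from the theory of singular equations \cite{CGG}.

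\begin{prop}\label{P:BM}
For $E,F\in\OO$, $x\in E$ and $y\in F$,
\[
w_E(x)+w_F(y)\leq w_{E+F}(x+y).
\]
\end{prop}

\begin{proof}
Let $G:=E+F$. By Lemma \ref{L:stab}, we may assume that $K$ is regular, and we may replace $w_E,w_F$ by $w_{E'},w_{F'}$, where $E'\Subset E$ and $F'\Subset F$ have smooth boundary. For small $\eta\in\R^N$, define on $\overline{E'}\times\overline{F'}$
\[
\Theta_\eta(x,y):=w_{E'}(x)+w_{F'}(y)-w_G(x+y+\eta),\qquad m(\eta):=\max\Theta_\eta .
\]
The points $x+y+\eta$ stay in a compact subset of $G$, near which $w_G$ is positive and $C^{1,\alpha}$. Suppose that $m(0)>0$. Then $m(\eta)>0$ for $|\eta|<\delta$, with some $\delta>0$. For such an $\eta$, let $(x,y)$ be a maximum point and put $z:=x+y+\eta$.

\smallskip
\emph{Step 1: $x\in E'$ and $y\in F'$.} If $x\in\partial E'$, there is a set $x_0+\varrho K\subset E'$ with $x$ on its boundary. By Lemma \ref{L:tor},
\[
w_{E'}(x+\sigma(x_0-x))\geq\varrho\sqrt\sigma\qquad(0<\sigma<1),
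\]
whereas $w_{E'}(x)=0$. As $w_G$ is Lipschitz near $z$, this contradicts maximality. The same argument applies to $y$.

\smallskip
\emph{Step 2: $\nabla w_G(z)=0$.} By Step 1, $\nabla w_{E'}(x)=\nabla w_{F'}(y)=\nabla w_G(z)=:\xi$. Suppose that $\xi\neq0$. Since $\langle A(\xi)\xi,\xi\rangle=H(\xi)^2$, equation \eqref{nondiv} shows that each of the three functions satisfies, at its own point,
\[
\operatorname{tr}\big(A(\xi)D^2w\big)=-\frac{N+H(\xi)^2}{w}.
\]
Let $\mu:=w_{E'}(x)/(w_{E'}(x)+w_{F'}(y))$. The second derivatives of $\Theta_\eta$ in the directions $(\mu e,(1-\mu)e)$ are nonpositive, so
\[
\mu^2D^2w_{E'}(x)+(1-\mu)^2D^2w_{F'}(y)\leq D^2w_G(z).
\]
Taking the trace against $A(\xi)$ gives
\[
\frac1{w_G(z)}\leq\frac{\mu^2}{w_{E'}(x)}+\frac{(1-\mu)^2}{w_{F'}(y)}=\frac1{w_{E'}(x)+w_{F'}(y)} .
\]
This contradicts $m(\eta)>0$.

\smallskip
\emph{Step 3: conclusion.} By Step 2, for $|\eta|,|\eta'|<\delta$,
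\begin{equation}\label{shift}
m(\eta')\geq m(\eta)+w_G(z)-w_G(z+\eta'-\eta)\geq m(\eta)-C|\eta'-\eta|^{1+\alpha}.
\end{equation}
Exchanging $\eta$ and $\eta'$, we see that $m$ is constant on $\{|\eta|<\delta\}$. The first inequality in \eqref{shift}, with $\eta=0$, then shows that $p_G$ has a local minimum at the corresponding point $z$. On a small set $B=z+\varrho K$, the weak comparison principle yields $p_G-p_G(z)\geq p_B$. This is false at $z$. Hence $m(0)\leq0$.
\end{proof}

\section{Construction of the flow by the Hopf--Lax formula}

The set $T_sE$ in \eqref{step} belongs to $\OO$, contains $E$, and equals $\{Q_sp_E>0\}$. By Lemmas \ref{L:tor} and \ref{L:stab}, $T_s$ preserves inclusions and commutes with translations, dilations and bounded increasing unions. The formula for $p_{rK}$ gives
\begin{equation}\label{ball}
T_s(rK)=r\sqrt{1+2s}\,K .
\end{equation}

\begin{prop}\label{P:step}
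Let $E,F\in\OO$ and $s,s'>0$.

\noindent{\rm(i)} $Q_sp_E\leq p_{T_sE}$ and $T_{s+s'}E\subset T_{s'}T_sE$.

\noindent{\rm(ii)} $T_sE+T_sF\subset T_s(E+F)$.

\noindent{\rm(iii)} $|T_sE|\leq e^{Ns}|E|$.
\end{prop}

\begin{proof}
(i) The function $Q_sp_E$ is Lipschitz and vanishes outside $T_sE$, so it lies in $H^1_0(T_sE)$. The first claim follows from Lemma \ref{L:sub}(i) and (iii). Then $Q_{s+s'}p_E\leq Q_{s'}p_{T_sE}$ by Lemma \ref{L:HL}, which gives the second.

(ii) Since $K$ is convex, $T_sE+T_sF$ is the union of the sets
\[
x+y+\sqrt{2s}\,\big(w_E(x)+w_F(y)\big)K,\qquad x\in E,\ y\in F .
\]
Each of them lies in $T_s(E+F)$ by Proposition \ref{P:BM}.

(iii) By exhaustion we may assume that $|\partial E|=0$. Fix $\varepsilon>0$ and let $f(s):=\int(Q_sp_E\wedge\varepsilon)\dd x$. This function is locally Lipschitz on $(0,\infty)$. By Lemmas \ref{L:HL} and \ref{L:sub}, for a.e.\ $s$,
\[
f'(s)=\int_{\{Q_sp_E<\varepsilon\}}H(\nabla Q_sp_E)^2\dd x\leq Nf(s).
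\]
Hence $f(s)\leq e^{Ns}f(\sigma)\leq\varepsilon e^{Ns}|T_\sigma E|$ for $0<\sigma<s$. Since $T_\sigma E\subset E+C\sqrt\sigma K$, we have $\limsup_{\sigma\to0}|T_\sigma E|\leq|\overline E|=|E|$. Thus $f(s)/\varepsilon\leq e^{Ns}|E|$, and we let $\varepsilon\to0$.
\end{proof}

For a partition $\pi$ of $[0,t]$ into consecutive intervals of lengths $s_1,\dots,s_k$, put $T_\pi:=T_{s_k}\cdots T_{s_1}$. We define
\begin{equation}\label{flow}
U_tE:=\bigcup_\pi T_\pi E,\qquad U_0E:=E,\qquad S_tE:=e^{-t}U_tE .
\end{equation}

\begin{prop}\label{P:flow}
The maps $U_t$ send $\OO$ to $\OO$ and form a semigroup. They preserve inclusions and commute with translations, dilations and bounded increasing unions. Moreover,
\[
U_t(rK)=e^trK,\qquad U_tE+U_tF\subset U_t(E+F),\qquad|U_tE|\leq e^{Nt}|E|,
\]
and, for $t\geq0$ and $h>0$,
\begin{equation}\label{super}
U_tE\subset U_{t+h}E,\qquad p_{U_{t+h}E}\geq Q_h\,p_{U_tE}.
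\end{equation}
\end{prop}

\begin{proof}
By \eqref{ball} and $\sup_\pi\prod_i\sqrt{1+2s_i}=e^t$, we have $U_t(rK)=e^trK$. As $U_t$ preserves inclusions, $U_tE$ is bounded. The commutation properties are inherited from $T_s$.

By Proposition \ref{P:step}(i), refining $\pi$ enlarges $T_\pi E$. So the union in \eqref{flow} is directed. Exhausting $U_tE$ by compact sets, we find partitions $\pi_j$ with $T_{\pi_j}E\uparrow U_tE$. The volume bound now follows from Proposition \ref{P:step}(iii). Superadditivity follows from Proposition \ref{P:step}(ii), applied along a common refinement of two partitions.

Since each $T_{\pi'}$ commutes with increasing unions, $U_hU_tE$ is the union of the sets $T_{\pi'}T_\pi E$, where $\pi$ and $\pi'$ are partitions of $[0,t]$ and $[0,h]$. This union is $U_{t+h}E$, because every partition of $[0,t+h]$ has a refinement containing the point $t$. In particular $U_{t+h}E\supset T_hU_tE$, and \eqref{super} follows from Proposition \ref{P:step}(i).
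\end{proof}

\section{Exact volume growth and convergence by the flux inequality and the anisotropic Saint-Venant inequality}

Fix a nonempty $E\in\OO$, and write $E_t:=U_tE$ and $p_t:=p_{E_t}$. Both increase with $t$. The following flux inequality takes the place of the law of motion.

\begin{lem}\label{L:flux}
For every Lipschitz function $\varphi\geq0$ and all $0\leq s<t$,
\begin{equation}\label{flux}
\int_{E_t}\varphi\dd x-\int_{E_s}\varphi\dd x\geq\int_s^t\int_{E_\tau}\Big(N\varphi-\frac12H(\nabla\varphi)^2-\frac N2p_\tau\Big)\dd x\dd\tau .
\end{equation}
\end{lem}

\begin{proof}
Let $\beta(a):=(a/\varepsilon)\wedge1$ and $m(\tau):=\int\varphi\,\beta(p_\tau)\dd x$. The function $m$ is nondecreasing. Fix $\tau$ and write $p=p_\tau$. By \eqref{super}, for every $z\in\R^N$ and $h>0$,
\[
p_{\tau+h}(x)\geq p(x-hz)-h\|z\|^2/4 .
\]
The function $p$ is continuous in $E_\tau$ and belongs to $H^1$. Hence, at a.e.\ $x\in E_\tau$, it has the directional derivative $\langle\nabla p(x),z\rangle$ for all $z\in\mathbb Q^N$. By \eqref{dual},
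\[
\liminf_{h\to0^+}\frac{\beta(p_{\tau+h})-\beta(p)}h\geq\frac1\varepsilon H(\nabla p)^2\qquad\text{a.e. in }\{0<p<\varepsilon\}.
\]
These difference quotients are nonnegative everywhere. So Fatou's lemma gives
\begin{equation}\label{dini}
\liminf_{h\to0^+}\frac{m(\tau+h)-m(\tau)}h\geq\frac1\varepsilon\int_{\{p<\varepsilon\}}\varphi\,H(\nabla p)^2\dd x .
\end{equation}

Next, for $\sigma>0$ the function $p+\sigma\varphi\beta(p)$ belongs to $H^1_0(E_\tau)$. By the sublinearity of $H$,
\[
H\big(\nabla(p+\sigma\varphi\beta(p))\big)\leq\Big(1+\frac{\sigma\varphi}\varepsilon\mathbf 1_{\{p<\varepsilon\}}\Big)H(\nabla p)+\sigma\beta(p)H(\nabla\varphi).
\]
We insert this into $J(p+\sigma\varphi\beta(p))\geq J(p)$ and let $\sigma\to0^+$. With Young's inequality and \eqref{energy}, we obtain
\begin{align*}
\frac1\varepsilon\int_{\{p<\varepsilon\}}\varphi\,H(\nabla p)^2\dd x
&\geq Nm(\tau)-\int_{E_\tau}H(\nabla p)H(\nabla\varphi)\dd x\\
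&\geq Nm(\tau)-\int_{E_\tau}\Big(\frac12H(\nabla\varphi)^2+\frac N2p\Big)\dd x .
\end{align*}
Since $m$ is nondecreasing, $m(t)-m(s)\geq\int_s^tm'(\tau)\dd\tau$. We bound $m'$ from below by \eqref{dini} and the last display. Letting $\varepsilon\to0$, monotone convergence gives \eqref{flux}.
\end{proof}

\begin{prop}\label{P:vol}
$|E_t|=e^{Nt}|E|$ for all $t\geq0$.
\end{prop}

\begin{proof}
Take $\varphi\equiv\Lambda$ in \eqref{flux}, divide by $\Lambda$ and let $\Lambda\to\infty$. This gives
\[
|E_t|\geq|E|+N\int_0^t|E_\tau|\dd\tau ,
\]
and hence $|E_t|\geq e^{Nt}|E|$. The opposite inequality is in Proposition \ref{P:flow}.
\end{proof}

\begin{lem}\label{L:mom}
The function $v(t):=\frac12\int_{S_tE}\|x\|^2\dd x$ is locally Lipschitz on $[0,\infty)$, and
\begin{equation}\label{mom}
v'(t)\leq-v(t)+\frac N2\int p_{S_tE}\dd x\qquad\text{for a.e. }t .
\end{equation}
\end{lem}

\begin{proof}
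Let $V(t):=\frac12\int_{E_t}\|x\|^2\dd x=e^{(N+2)t}v(t)$. The sets $E_t$ are nested and locally uniformly bounded, so $V$ is locally Lipschitz by Proposition \ref{P:vol}. On a bounded time interval, choose $R$ with $E_t\subset RK$ and take $\varphi=\frac12(R^2-\|x\|^2)_+$ in \eqref{flux}. Then $H(\nabla\varphi)=\|x\|$ a.e.\ in $RK$. The terms containing $R^2$ cancel by Proposition \ref{P:vol}, and we are left with
\[
V'\leq(N+1)V+\frac N2\int p_t\dd x .
\]
Since $\int p_t\dd x=e^{(N+2)t}\int p_{S_tE}\dd x$, this is \eqref{mom}.
\end{proof}

\begin{prop}\label{P:conv}
Estimate \eqref{rate} holds. For each $\theta\in(0,1)$, we have $\theta E^*\subset S_tE$ for all large $t$.
\end{prop}

\begin{proof}
Let $E^*=rK$ and $v^*:=\frac12\int_{E^*}\|x\|^2\dd x$. By Corollary \ref{C:SV}, $\frac N2\int p_{S_tE}\dd x\leq v^*$. Thus \eqref{mom} gives
\[
v(t)-v^*\leq e^{-t}(v(0)-v^*)\leq e^{-t}v(0).
\]
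On $E^*$, the function $g(x):=1-(\|x\|/r)^N$ is uniformly distributed over $(0,1)$, and $r^2-\|x\|^2\geq2r^2g(x)/N$. Since $|S_tE|=|E^*|$,
\[
v(t)-v^*=\frac12\int_{S_tE\triangle E^*}\big|\|x\|^2-r^2\big|\dd x
\geq\frac{r^2}N\int_{E^*\setminus S_tE}g\dd x
\geq\frac{r^2}{N}\cdot\frac{|E^*\setminus S_tE|^2}{2|E|}.
\]
As $|S_tE\triangle E^*|=2|E^*\setminus S_tE|$, we obtain \eqref{rate}.

For the inclusion, we may assume by scaling that $E^*=K$. Fix $\theta'\in(\theta,1)$ and $s>0$ with $e^{-s}\theta'\geq\theta$. Choose $c,\varrho>0$ such that
\[
p_K(y)\geq2c\quad\text{and}\quad\|x-y\|^2<4sc\qquad\text{whenever }x\in\theta'K,\ |y-x|<\varrho .
\]
Let $\delta>0$ satisfy $2\delta/N<c\,|B_\varrho|$ and $\delta<|K|$, where $B_\varrho$ is the Euclidean ball. By \eqref{rate}, there is $t_0$ such that $G:=S_{t_0}E\cap K$ satisfies $|K\setminus G|\leq\delta$.

All the sets $S_tG$ lie in $K$ and have measure $|G|$. Their moments $\frac12\int_{S_tG}\|x\|^2\dd x$ therefore lie in $[v^*-\delta/2,v^*]$. Integrating \eqref{mom} for $G$ over $[0,1]$, we find $t_1\in[0,1]$ such that $F:=S_{t_1}G$ satisfies
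\[
\frac N2\int p_F\dd x\geq v^*-\delta=\frac N2\int p_K\dd x-\delta .
\]
Since $p_F\leq p_K$, the set $\{p_K-p_F\geq c\}$ has measure less than $|B_\varrho|$. So for each $x\in\theta'K$ there is $y$ with $|y-x|<\varrho$ and $p_F(y)>c$. This means that $x\in T_sF$. Hence $S_sF\supset e^{-s}\theta'K\supset\theta K$.

The flow preserves inclusions and fixes $\theta K$. Therefore $S_tE\supset\theta K$ for all $t\geq t_0+t_1+s$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
Define $S_t$ by \eqref{flow}. Properties (i), (ii) and the inclusion in (iii) follow from Propositions \ref{P:flow} and \ref{P:vol}. If $M$ is a body and $0<\mu<1$, then
\[
\mu S_tM+(1-\mu)S_tM\subset S_t(\mu M+(1-\mu)M)=S_tM .
\]
So $S_tM$ is convex. It contains the origin, because $M$ contains a small dilate of $K$.

By (i), for all $E,F\in\OO$,
\begin{equation}\label{contr}
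|S_tE\setminus S_tF|\leq|S_tE|-|S_t(E\cap F)|=|E\setminus F| .
\end{equation}
Since $e^{-h}E\subset S_hE$, this gives
\[
|S_{t+h}E\triangle S_tE|\leq|S_hE\triangle E|\leq(1-e^{-Nh})|E|+|e^{-h}E\triangle E| .
\]
The right side is independent of $t$ and tends to $0$ with $h$. The rest of (iv) is Proposition \ref{P:conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) The class $\OO$ is dense in the complete metric space of sets of finite measure, modulo null sets. By \eqref{contr}, $S_t$ extends to this space. The extension is a measure preserving semigroup which still satisfies \eqref{contr}. The map $S_\infty E:=E^*$ satisfies \eqref{contr} too. So Theorem \ref{T1}(iv) shows, by density, that $t\mapsto S_tE$ is continuous on $[0,\infty]$ for every $E$.

It follows that $u_t$ is well defined and equimeasurable with $u$, and that $(u_s)_t=u_{s+t}$. For $\kappa\geq0$, the layer cake formula and \eqref{contr} give
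\begin{equation}\label{layer}
\int(u_t-w_t-\kappa)_+\dd x=\int_0^\infty|S_t\{u>c+\kappa\}\setminus S_t\{w>c\}|\dd c\leq\int(u-w-\kappa)_+\dd x .
\end{equation}
The function $a\mapsto a_+^q$ is a positive superposition of the functions $(a-\kappa)_+$. Hence $\|u_t-w_t\|_{L^q}\leq\|u-w\|_{L^q}$.

If $u$ is bounded and has bounded support, then
\[
\|u_t-u_s\|_{L^1}=\int_0^\infty|S_t\{u>c\}\triangle S_s\{u>c\}|\dd c
\]
shows that $t\mapsto u_t$ is continuous on $[0,\infty]$ in $L^1$, and thus in $L^q$. The general case follows by density.

(ii) By the semigroup property, it suffices to compare the times $0$ and $t$. By Theorem \ref{T1}(ii) and (iii),
\[
S_tE+hM_t\subset S_t(E+hM)\qquad(E\in\OO,\ h>0).
\]
So Lemma \ref{L:PS} gives the desired inequality for Lipschitz functions with compact support.

For $0\leq u\in W^{1,q}(\R^N)$, let $u^j:=(u*\eta_j-c_j)_+$, where $\eta_j$ are standard mollifiers and $c_j\to0^+$. These functions are Lipschitz, have compact support, and converge to $u$ in $L^q$. By Jensen's inequality,
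\begin{equation}\label{approx}
\int\Phi(H_{M_t}(\nabla u^j_t))\dd x\leq\int\Phi(H_M(\nabla u^j))\dd x\leq\int\Phi(H_M(\nabla u))\dd x .
\end{equation}
Taking $\Phi(a)=(a-b)_+$ with $b$ large, we see that the gradients $\nabla u^j_t$ are locally equi-integrable. By (i), $u^j_t\to u_t$ in $L^q$. Hence $u_t\in W^{1,1}_{loc}$ and $\nabla u_t^j\rightharpoonup\nabla u_t$ weakly in $L^1_{loc}$. By lower semicontinuity, \eqref{approx} passes to the limit for every $\Phi$. The choice $\Phi(a)=a^q$ shows that $u_t\in W^{1,q}(\R^N)$.

(iii) Apply the same approximation to $u=\mathbf 1_E$, with $q=1$ and $\Phi(a)=a$. We have $\int H_M(\nabla u^j)\dd x\leq P_M(E)$ and $u^j_t\to\mathbf 1_{S_tE}$ in $L^1$. The claim follows from the lower semicontinuity of the anisotropic total variation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
For $s<t$, Theorem \ref{T1} gives $S_tE+S_tF\subset S_{t-s}(S_sE+S_sF)$. This proves (i).

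If $u\geq0$ is Lipschitz and vanishes outside $E$, then by Lemma \ref{L:PS} the function $u_t$ is Lipschitz, vanishes outside $S_tE$, and has no larger quotient. So $\lambda_{q,\ell}(S_tE)$ is nonincreasing. By Corollary \ref{C:SV} and Theorem \ref{T1}(iv), for each $\theta\in(0,1)$ and all large $t$,
\[
\lambda_{q,\ell}(E^*)\leq\lambda_{q,\ell}(S_tE)\leq\lambda_{q,\ell}(\theta E^*).
\]
Letting $\theta\to1$ and using the scaling of $\lambda_{q,\ell}$ proves (ii).

By \eqref{contr}, the map $(t,G)\mapsto S_tG$ is jointly continuous for $t\in[0,\infty]$. By Theorem \ref{T2}(iii) and lower semicontinuity, it preserves the class in (iii). At $t=\infty$ it is constant on that class.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Let $E\subset\R^{N+k}$ be bounded and open. If $x\in S_t(E_y)$, then $x\in S_tG$ for some open $G\Subset E_y$, because $S_t$ commutes with increasing unions. Since $G\subset E_{y'}$ for $y'$ near $y$, the set $S_tE$ is open. It is clearly bounded.

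The slicewise maps form a semigroup. They preserve inclusions, preserve measure by Fubini's theorem, and commute with dilations and bounded increasing unions. They are superadditive, since
\[
S_t(E_y)+S_t(F_{y'})\subset S_t(E_y+F_{y'})\subset S_t\big((E+F)_{y+y'}\big).
\]
They fix the product of a dilate of $K$ with a ball of $\R^k$, so they map bodies to bodies. Finally, $t\mapsto S_tE$ is continuous in measure on $[0,\infty]$ by dominated convergence. The proof of Theorem \ref{T2} uses only these properties.
\end{proof}

\appendix
\section{The P\'olya--Szeg\H{o} inequality for smoothing rearrangements and its applications}\label{app}

Rearrangements which do not enlarge parallel sets are called smoothing \cite{BS}. Bianchi, Gardner, Gronchi and Kiderlen \cite{BGGK} proved that they satisfy the P\'olya--Szeg\H{o} inequality, also in anisotropic form. We need a version with two bodies. Its short proof combines the contraction argument of Crandall and Tartar \cite{CT} with sup-convolution, in the spirit of \cite{BL}. This appendix is independent of Sections 3--6.

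\begin{lem}\label{L:PS}
Let $R$ map the bounded open subsets of $\R^d$ to bounded open sets. Suppose that $R$ preserves measure and inclusions and commutes with bounded increasing unions. Let $M,M'$ be bodies such that
\[
RE+hM'\subset R(E+hM)\qquad\text{for all }E\text{ and all }h>0 .
\]
For a Lipschitz function $u\geq0$ with compact support, define
\[
Ru(x):=\sup\big(\{0\}\cup\{c>0\mid x\in R\{u>c\}\}\big).
\]
Then $\{Ru>c\}=R\{u>c\}$ for all $c\geq0$, the function $Ru$ is Lipschitz with compact support, and
\[
\int\Phi(H_{M'}(\nabla Ru))\dd x\leq\int\Phi(H_M(\nabla u))\dd x .
\]
\end{lem}

\begin{proof}
The identity for the level sets holds because $R$ commutes with increasing unions. Put
\[
D_hu(x):=\sup_{z\in M}u(x-hz),
\]
and define $D'_h$ in the same way with $M'$. Since $\{D_hu>c\}=\{u>c\}+hM$, the hypothesis gives
\[
D'_hRu\leq RD_hu .
\]
There is $\Lambda$ with $D_hu\leq u+\Lambda h$ for all $h>0$. As $R$ preserves inclusions, $RD_hu\leq Ru+\Lambda h$. Hence $D'_hRu\leq Ru+\Lambda h$, and $Ru$ is Lipschitz.

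We have $|RE\setminus RF|\leq|RE|-|R(E\cap F)|=|E\setminus F|$. So the layer cake formula gives, for every $b\geq0$,
\[
\int(D'_hRu-Ru-hb)_+\dd x\leq\int(RD_hu-Ru-hb)_+\dd x\leq\int(D_hu-u-hb)_+\dd x .
\]
At points of differentiability, $(D_hu-u)/h\to H_M(\nabla u)$ and $(D'_hRu-Ru)/h\to H_{M'}(\nabla Ru)$ as $h\to0$. These quotients are bounded, and they have uniformly bounded supports for $h\leq1$. Dividing by $h$ and passing to the limit proves the claim for $\Phi(a)=(a-b)_+$. Every $\Phi$ has the form $\int_{[0,\infty)}(a-b)_+\dd\omega(b)$ with a nonnegative measure $\omega$, and the lemma follows.
\end{proof}

Applied to convex symmetrization itself, the lemma gives the known anisotropic Faber--Krahn and Saint-Venant inequalities \cite{AFTL,VS} in the generality used above.

\begin{cor}\label{C:SV}
For every nonempty $E\in\OO$,
\[
\lambda_{q,\ell}(E^*)\leq\lambda_{q,\ell}(E),\qquad N\int p_E\dd x\leq N\int p_{E^*}\dd x=\int_{E^*}\|x\|^2\dd x .
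\]
\end{cor}

\begin{proof}
The Brunn--Minkowski inequality gives $E^*+hK\subset(E+hK)^*$. So Lemma \ref{L:PS} applies to $RE=E^*$ with $M=M'=K$. This proves the first inequality.

It also gives $J(p_{E^*})\leq J(u^*)\leq J(u)$ for every Lipschitz function $u\geq0$ vanishing outside $E$. Such functions are dense among the nonnegative elements of $H^1_0(E)$, so $J(p_{E^*})\leq J(p_E)$. We conclude by \eqref{energy} and the formula for $p_{rK}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKY} D. Alexander, I. Kim and Y. Yao, \emph{Quasi-static evolution and congested crowd transport}, Nonlinearity \textbf{27} (2014), 823--858.

\bibitem{AFTL} A. Alvino, V. Ferone, G. Trombetti and P.-L. Lions, \emph{Convex symmetrization and applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{14} (1997), 275--293.

\bibitem{BGGK} G. Bianchi, R. J. Gardner, P. Gronchi and M. Kiderlen, \emph{The P\'olya--Szeg\H{o} inequality for smoothing rearrangements}, arXiv:2206.09833.

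\bibitem{BL} S. G. Bobkov and M. Ledoux, \emph{From Brunn--Minkowski to sharp Sobolev inequalities}, Ann. Mat. Pura Appl. \textbf{187} (2008), 369--384.

\bibitem{Bo} C. Borell, \emph{Greenian potentials and concavity}, Math. Ann. \textbf{272} (1985), 155--160.

\bibitem{Br1} F. Brock, \emph{Continuous Steiner-symmetrization}, Math. Nachr. \textbf{172} (1995), 25--48.

\bibitem{Br2} F. Brock, \emph{Continuous rearrangement and symmetry of solutions of elliptic problems}, Proc. Indian Acad. Sci. Math. Sci. \textbf{110} (2000), 157--204.

\bibitem{BS} F. Brock and A. Yu. Solynin, \emph{An approach to symmetrization via polarization}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1759--1796.

\bibitem{BP} G. Buttazzo and A. Pratelli, \emph{An application of the continuous Steiner symmetrization to Blaschke--Santal\'o diagrams}, arXiv:2011.08760.

\bibitem{CGG} Y.-G. Chen, Y. Giga and S. Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. \textbf{33} (1991), 749--786.

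\bibitem{CJK} C. Collins, M. Jacobs and I. Kim, \emph{Free boundary regularity for tumor growth with nutrients and diffusion}, arXiv:2309.05971.

\bibitem{CKM} C. Collins, I. Kim and S. Munoz, \emph{Space-time geometry of Hele-Shaw flow}, arXiv:2608.16509.

\bibitem{CT} M. G. Crandall and L. Tartar, \emph{Some relations between nonexpansive and order preserving mappings}, Proc. Amer. Math. Soc. \textbf{78} (1980), 385--390.

\bibitem{FM} M. Fradelizi and A. Marsiglietti, \emph{On the analogue of the concavity of entropy power in the Brunn--Minkowski theory}, Adv. in Appl. Math. \textbf{57} (2014), 1--20.

\bibitem{G} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{GPSY} J. G\'omez-Serrano, J. Park, J. Shi and Y. Yao, \emph{Symmetry in stationary and uniformly rotating solutions of active scalar equations}, Duke Math. J. \textbf{170} (2021), 2957--3038.

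\bibitem{Ko} N. J. Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. \textbf{32} (1983), 603--614.

\bibitem{Li} Y. Li, \emph{Classification of positive solutions to the anisotropic doubly critical equation}, arXiv:2612.39382.

\bibitem{Mc} A. McNabb, \emph{Partial Steiner symmetrization and some conduction problems}, J. Math. Anal. Appl. \textbf{17} (1967), 221--227.

\bibitem{PQV} B. Perthame, F. Quir\'os and J. L. V\'azquez, \emph{The Hele-Shaw asymptotics for mechanical models of tumor growth}, Arch. Ration. Mech. Anal. \textbf{212} (2014), 93--127.

\bibitem{PSz} G. P\'olya and G. Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics}, Ann. of Math. Stud. 27, Princeton University Press, 1951.

\bibitem{Sa} P. Salani, \emph{Combination and mean width rearrangements of solutions to elliptic equations in convex sets}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{32} (2015), 763--783.

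\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{So} A. Yu. Solynin, \emph{Continuous symmetrization via polarization}, arXiv:1102.1004.

\bibitem{To} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations \textbf{51} (1984), 126--150.

\bibitem{VS} J. Van Schaftingen, \emph{Anisotropic symmetrization}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{23} (2006), 539--565.

\bibitem{WX} G. Wang and C. Xia, \emph{A Brunn--Minkowski inequality for a Finsler-Laplacian}, Analysis (Munich) \textbf{31} (2011), 103--115.

\end{thebibliography}
\end{document}
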